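# Defining relations of ıquantum covering groups and of coideal subalgebras of diagonal type, with black nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung gave a Serre presentation of the quasi-split ıquantum covering groups. We remove the quasi-split hypothesis, allow odd black nodes, and determine exactly for which diagrams and parameters the presentation holds. This follows from a theorem on coideal subalgebras in the double of any Nichols algebra with symmetric diagonal braiding. It expresses every deformed relation as an explicit sum over set partitions, and gives a necessary and sufficient scalar criterion for a PBW basis. For Serre relations we evaluate the sum by a product formula.

## 1. Introduction

An ıquantum group has generators $B_i$ that deform the Chevalley generators $F_i$. To present it, one must show that the relations among the $F_i$ deform to relations among the $B_i$, and find the correction terms. The best previous results known to me are the following.

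- **Covering groups.** Chung [Ch], extending Chen–Lu–Wang [CLW], treated the quasi-split case, in which the Satake diagram has no black nodes.
- **Kac–Moody algebras.** Following [Le, Ko, BK, CLW, dC, CKY], Kolb–Yakimov [KY2] gave closed formulas for all generalized Satake diagrams. Their relation between a white and a black node uses bivariate $q$-Hermite polynomials and deformed Chebyshev polynomials.
- **Diagonal type.** Kolb–Yakimov [KY1] gave a PBW criterion and a procedure for computing the relations. They allow pre-Nichols algebras, but no black nodes.
- **Basic Lie superalgebras.** Shen–Wang [SW] proved a PBW theorem case by case, for even black nodes and under an extra assumption on the diagram. Their appendix allows non-isotropic odd black nodes. Cui–Shen [CS] computed the correction terms in type A, with even black nodes. Chen–Ruan–Zhu [CRZ] expressed them as sums over matchings in all quasi-split basic types.

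The new results are these.

1. **Theorem A** gives a closed formula for all relations, and an exact PBW criterion, in the presence of black nodes. It holds for every symmetric diagonal braiding over every field. Roots of unity and isotropic black nodes are allowed.
2. **Theorem B** evaluates the formula on Serre elements. One product of quadratic factors gives both the white–white and the white–black relation. This form of the white–black relation appears to be new even for ordinary quantum groups.
3. **Theorem C** is the Serre presentation of ıquantum covering groups with arbitrary black nodes, under necessary and sufficient conditions. It also corrects a parameter condition in [Ch].
4. **Section 6** applies Theorem A to all basic Lie superalgebras. It gives the complete presentation for $\mathfrak{osp}(2m+1|2n)$, and for a family in type A with isotropic black nodes.

The projection used in Section 3 is Letzter's [Le], as developed in [Ko] and used in [dC, KY1, SW, CS]. Without black nodes, our criterion is that of [KY1]. Our sum then runs over matchings, as in [CRZ] and in the $q$-Wick formula [EP].

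## 2. The general theorem

### The double

Let $\Bbbk$ be a field, $I$ a finite set, $Q=\bigoplus_{i\in I}\mathbb Z\alpha_i$ and $Q^+=\sum\mathbb N\alpha_i$. Let $\chi:Q\times Q\to\Bbbk^\times$ be a symmetric bicharacter, and put $q_{ij}=\chi(\alpha_i,\alpha_j)$.

Let $T$ be the free algebra whose basis is the set of words in $I$. It is $Q$-graded by $|i|=\alpha_i$. Define skew derivations by $r_k(i)=\ell_k(i)=\delta_{ik}$ and
$$r_k(xy)=x\,r_k(y)+\chi(\alpha_k,|y|)\,r_k(x)y,\qquad \ell_k(xy)=\ell_k(x)y+\chi(\alpha_k,|x|)\,x\,\ell_k(y).$$
For a word $v=k_1\cdots k_m$, put $r_v=r_{k_1}\cdots r_{k_m}$, and let $\langle x,v\rangle$ be the constant term of $r_v(x)$. Since the $r$'s commute with the $\ell$'s, this is also the constant term of $\ell_{k_m}\cdots\ell_{k_1}(x)$.

The *Nichols ideal* is
$$\mathcal I=\{x\in T:\langle x,v\rangle=0\text{ for all words }v\}.$$
It is stable under all $r_k$ and $\ell_k$, and it lies in length $\ge2$.

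Let $G$ be an abelian group with characters $\eta_i$ and elements $K_i,L_i$ such that $\eta_j(K_i)=q_{ij}=\eta_j(L_i)^{-1}$. Define $K_\mu,L_\mu$ multiplicatively for $\mu\in Q$. Assume that $K_\mu\ne L_\mu$ for $0\neq\mu\in Q^+$.

The Hopf algebra $U$ is generated by $G$ and elements $E_i,F_i$, with
$$gE_ig^{-1}=\eta_i(g)E_i,\qquad gF_ig^{-1}=\eta_i(g)^{-1}F_i,\qquad [E_i,F_j]=\delta_{ij}(L_i-K_i),$$
and $R(E)=R(F)=0$ for $R\in\mathcal I$. The elements of $G$ are grouplike, the counit is $\varepsilon$, and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes L_i+1\otimes F_i.$$

We use the following standard facts (see [Lu, Chapters 1 and 3] and [He]). The algebra $U$ is $Q$-graded, and $U=U^-\otimes\Bbbk G\otimes U^+$ with $U^\pm\cong T/\mathcal I$. Put $U^{\ge0}=\Bbbk G\,U^+$. For $x\in U^+$ we have $\Delta x\in U^{\geq0}\otimes U^+$ and
$$[x,F_k]=L_k\ell_k(x)-r_k(x)K_k,\tag{1}$$
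$$(\mathrm{id}\otimes\langle\cdot,v\rangle)\Delta x=r_v(x)K_{|v|}.\tag{2}$$

Put $\mathrm{ad}_j(x)=E_jx-\chi(\alpha_j,|x|)xE_j$. The Leibniz rules show that $\mathrm{ad}_j$ preserves each $\ker r_k$, and that
$$\ell_k\,\mathrm{ad}_j(x)=q_{jk}\,\mathrm{ad}_j\,\ell_k(x)+\delta_{jk}\bigl(1-\chi(\alpha_j,|x|)^2\bigr)x.\tag{3}$$

### The coideal subalgebra

Fix a set $X\subset I$ of *black* nodes, and an involution $\tau$ of the set $I\setminus X$ of *white* nodes. Let $U_X^+$ be generated by the $E_j$ with $j\in X$. Let $d:Q\to\mathbb Z$ be additive, with value $1$ on white simple roots and $0$ on black ones. For white $k$, let $V_k$ be the smallest subspace that contains $E_k$ and is stable under all $\mathrm{ad}_j$, $j\in X$.

Put
$$B_j=F_j\quad(j\in X),\qquad B_i=F_i+L_iY_i+s_iL_i\quad(i\notin X),$$
where $s_i\in\Bbbk$. Set $Y_j=0$ and $s_j=0$ for $j\in X$. Choose a subgroup $\Gamma\subset G$, and assume the following.

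- **(A1)** For white $i$, the element $Y_i\in V_{\tau i}$ is nonzero and homogeneous, of degree $\beta_i$, and $\mathrm{ad}_j(Y_i)=0$ for all $j\in X$.
- **(A2)** $\Gamma$ contains $K_j,L_j$ for black $j$, and $K_{\tau i}L_i$ for white $i$. If $K_\mu L_\lambda\in\Gamma$ with $\mu,\lambda\in Q$, then $d(\mu)=d(\lambda)$.
- **(A3)** $gB_ig^{-1}=\eta_i(g)^{-1}B_i$ for all $g\in\Gamma$ and $i\in I$.

Let $\mathcal N=U_X^+\,\Bbbk\Gamma$, which is a Hopf subalgebra. Let $\mathcal B$ be generated by $\mathcal N$ and all $B_i$.

For $j$ black and $i$ white, (A3) with $g=K_j$ gives
$$\chi(\alpha_j,\alpha_i+\beta_i)=1,\qquad (q_{ij}-1)s_i=0.\tag{4}$$
Together with (A1), this gives $[E_j,B_i]=0$.

Let $\mathcal A$ be the algebra generated over $\mathcal N$ by symbols $b_i$ $(i\in I)$, subject only to
$$gb_ig^{-1}=\eta_i(g)^{-1}b_i\quad(g\in\Gamma),\qquad [E_j,b_i]=\delta_{ij}(L_j-K_j)\quad(j\in X).\tag{5}$$
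There is thus a surjection $\mathrm{ev}:\mathcal A\to\mathcal B$ with $b_i\mapsto B_i$. For a word $w$, we write $b_w,B_w,F_w$ for the corresponding products.

### The formula

For a letter $i$ and a nonempty word $v$, put
$$C(i)=b_i,\qquad C(iv)=L_i\,r_v(Y_i)\,K_{|v|}.$$
For white $i$ we have $r_k(Y_i)=0$ unless $k=\tau i$. Hence $C(iv)=0$ unless $i$ is white and $v=j_1\cdots j_m\,\tau i$, with $m\geq 0$ and all $j_a$ black. In that case $C(iv)\in\mathcal N$.

Define a linear map $W:T\to\mathcal A$ on words $w=i_1\cdots i_n$ by
$$\boxed{\;W(w)=\sum_{(S_1,\dots,S_m)}\Bigl(\prod_{\substack{a<c\\ h(a)>h(c)}}q_{i_ai_c}\Bigr)\,C(w|_{S_1})\cdots C(w|_{S_m}).\;}\tag{6}$$
The sum is over all set partitions of $\{1,\dots,n\}$, with blocks ordered by their minima. Here $h(a)$ is the minimum of the block containing $a$, and $w|_S$ is the subword in the positions $S$. For example, if $\tau i=i$ and $j$ is black, then
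$$W(iji)=b_ib_jb_i+q_{ij}C(ii)b_j+C(iji).$$

Put $\omega=\varepsilon\circ\mathrm{ev}\circ W$. The scalar $\omega(w)$ is the sum (6) with $C(i)$ replaced by $s_i$ and $C(iv)$ replaced by $\langle Y_i,v\rangle$.

**Theorem A.** *Let $\mathcal R$ be any set of $Q$-homogeneous generators of $\mathcal I$. Let $\mathcal J$ be a set of words that gives a basis of $T/\mathcal I$. Then $\mathcal B$ is a right coideal subalgebra of $U$, and the following are equivalent.*

- *(a) $\omega(R)=0$ for all $R\in\mathcal R$.*
- *(b) $\mathcal B$ is presented over $\mathcal N$ by (5) and the relations $W(R)=0$, $R\in\mathcal R$.*
- *(c) $\mathcal B$ is a free right $\mathcal N$-module with basis $\{B_v:v\in\mathcal J\}$.*
- *(d) $\mathcal B\cap\Bbbk G=\Bbbk\Gamma$.*

## 3. Proof of Theorem A

Write
$$\Delta B_i=B_i\otimes L_i+1\otimes F_i+\sum_\nu n_{i\nu}\otimes L_iy_{i\nu},\tag{7}$$
where the $y_{i\nu}\in U^+$ are linearly independent and homogeneous of nonzero degree. By (2), for nonempty $v$,
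$$\sum_\nu n_{i\nu}\langle y_{i\nu},v\rangle=C(iv).\tag{8}$$
The functionals $\langle\cdot,v\rangle$ separate the points of $U^+$, so all $n_{i\nu}$ lie in $\mathcal N$. Thus $\mathcal B$ is a right coideal.

Let $\mathcal A_m$ be the span of the $b_v\mathcal N$ with $v$ of length at most $m$, and put $\mathcal B_m=\mathrm{ev}\,\mathcal A_m$. By (5) these are algebra filtrations. By (6) and (7), for $w$ of length $n$,
$$W(w)-b_w\in\mathcal A_{n-1},\qquad \Delta B_w-B_w\otimes L_{|w|}\in\mathcal B_{n-1}\otimes U,\qquad \Delta\mathcal B_m\subset\mathcal B_m\otimes U.\tag{9}$$

**Lemma 1.** *(i) The elements $B_v$, $v\in\mathcal J$, are right linearly independent over $\mathcal N$. Their right $\mathcal N$-span meets $U^{\ge0}$ in $\mathcal N$.*

*(ii) Modulo the ideal generated by the $W(R)$ with $R\in\mathcal R$ of length at most $m$, the space $\mathcal A_m$ lies in $\sum_{v\in\mathcal J}b_v\mathcal N$.*

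*Proof.* The difference $B_v-F_v$ lies in the sum of the spaces $F_{v'}U^{\ge0}$ with $v'$ shorter than $v$. Comparing the terms of greatest length in the triangular decomposition gives (i).

For (ii), every word is a combination of words in $\mathcal J$ and of elements $w'Rw''$, all of the same length as the given word. Replacing $R(b)$ by $R(b)-W(R)$ lowers the filtration degree, by (9). Induction on the length finishes the proof. ∎

For $\lambda\in Q$, define a functional on $U$ by
$$\phi_\lambda(ygx)=\varepsilon(y)\,\delta_{g,L_\lambda}\,\varepsilon(x)\qquad(y\in U^-,\ g\in G,\ x\in U^+).$$
Put $\Pi_\lambda=(\mathrm{id}\otimes\phi_\lambda)\Delta$. The coproduct formulas show that $\Pi_\lambda$ is the projection onto $\bigoplus_\mu U^-_{-\mu}L_{\lambda-\mu}U^+$ in the triangular decomposition. It preserves the $Q$-grading.

**Lemma 2.** *For every word $w$, we have $\mathrm{ev}\,W(w)=\Pi_{|w|}(B_w)$.*

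*Proof.* Let $w=i_1\cdots i_n$, and put $\lambda_m=|i_1\cdots i_m|$ and $\lambda=\lambda_n$. Expand $\Delta B_w$ using (7). Each second tensor factor is a product $A_1\cdots A_n$. Here either $A_m=F_{i_m}$, or $A_m=L_{i_m}y_m$ with $y_m$ equal to $1$ or to some $y_{i_m\nu}$.

By (1) and induction on $m$,
$$A_1\cdots A_m\equiv L_{\lambda_m}x_m\quad\text{modulo}\quad \sum_kF_kU+\sum_{0\ne\mu\in Q^+}L_{\lambda_m-\mu}K_\mu U^+,$$
where $x_0=1$ and
$$x_m=\begin{cases}\ell_{i_m}(x_{m-1}),&A_m=F_{i_m},\\ \chi(\alpha_{i_m},|x_{m-1}|)\,x_{m-1}y_m,&A_m=L_{i_m}y_m.\end{cases}$$
Since $K_\mu\ne L_\mu$, it follows that $\phi_\lambda(A_1\cdots A_n)=\varepsilon(x_n)$.

Expand $x_n$ by the Leibniz rule. In each term, a position $a$ of the first kind differentiates a factor $y_{h(a)}$ with $h(a)<a$. Put $h(a)=a$ for positions of the second kind. The fibres of $h$ form a set partition, and a block $S$ with minimum $e$ contributes $\langle y_e,w|_{S\setminus\{e\}}\rangle$.

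Step $a$ also contributes $\chi(\alpha_{i_a},\gamma)$, where $\gamma$ is the current total degree of the factors with index smaller than $h(a)$. In a nonzero term, later derivatives reduce those factors to scalars. Therefore
$$\gamma=\sum_{c>a,\ h(c)<h(a)}\alpha_{i_c}.$$
This gives the weight in (6).

Finally, sum over the first tensor factors, which are multiplied in the order of the block minima. A singleton gives $B_{i_e}$. A larger block $S$ gives $C(w|_S)$, by (8). ∎

The next proposition is the main step. It shows that each relation has just one scalar obstruction.

**Proposition 3.** *Let $R\in\mathcal R$ have degree $\lambda$ and length $n$. Suppose that $\mathrm{ev}\,W(R')=0$ for all shorter $R'\in\mathcal R$. Then*
$$\mathrm{ev}\,W(R)=\omega(R)L_\lambda.$$

*Proof.* Put $x=\mathrm{ev}\,W(R)$. By Lemma 1, $\mathcal B_{n-1}\cap U^{\ge0}=\mathcal N$. By (9), $\Delta x-x\otimes L_\lambda\in\mathcal B_{n-1}\otimes U$. So for every functional $\xi$ on $U$ with $\xi(L_\lambda)=0$,
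$$(\mathrm{id}\otimes\xi)\Delta x\in U^{\ge0}\quad\Longrightarrow\quad(\mathrm{id}\otimes\xi)\Delta x\in\mathcal N.\tag{10}$$

*Step 1: $x\in L_\lambda U^+$.* By Lemma 2,
$$x=\sum_{v\in\mathcal J}F_vL_{\lambda-|v|}x_v,\qquad x_v\in U^+.$$
Suppose that $x_v\ne0$ for some nonempty $v$, and choose such a $v$ of greatest length. Define $\xi(F_{v'}gx')=\delta_{v,v'}\varepsilon(x')$ for $v'\in\mathcal J$, $g\in G$ and $x'\in U^+$. By maximality,
$$(\mathrm{id}\otimes\xi)\Delta x=L_{\lambda-|v|}x_v.$$
By (10) and (A2), $x_v\in U_X^+$ and $d(|v|)=d(\lambda)$. So $x$ has a nonzero component of $d$-degree $-d(\lambda)$.

But the component of $R(B)$ of that $d$-degree is $R(F)=0$, and $x=\Pi_\lambda R(B)$. This is a contradiction. Hence $x=L_\lambda\sum_\gamma x_\gamma$ with $x_\gamma\in U^+_\gamma$.

*Step 2: if $x_\gamma\ne0$ and $\gamma\neq0$, then $d(\gamma)=d(\lambda)\le1$.* For a nonempty word $v$, take $\xi(ygx')=\varepsilon(y)\langle x',v\rangle$. Since $\mathcal N$ is graded, (2) and (10) give
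$$L_\lambda\, r_v(x_\gamma)K_{|v|}\in\mathcal N.$$
Choose $v$ with $\langle x_\gamma,v\rangle\ne0$. Then $L_\lambda K_\gamma\in\Gamma$, so $d(\gamma)=d(\lambda)$.

Taking $v$ to be a single letter shows that $r_k(x_\gamma)\in U_X^+$ for all $k$. At least one of these elements is nonzero, so $d(\gamma)\le1$.

*Step 3: no such $\gamma$ exists.* Every larger block in a nonzero term of (6) contains two white letters. So $W(R')=R'(b)$ whenever $d(|R'|)\le1$. In particular, if $d(\lambda)=0$, then $x=R(F)=0$.

It remains to treat $\lambda=\alpha_i+\nu$, where $i$ is white and $\nu$ is a nonzero sum of black simple roots. Then $x=R(B)$. Its component of $d$-degree $1$ has degree $\beta_i-\nu$, so $\gamma=\beta_i-\nu$.

For $j\in X$, the relations (5) give
$$[E_j,R(B)]=(r_jR)(B)\,L_j-K_j\,(\ell_jR)(B).$$
Both $r_jR$ and $\ell_jR$ lie in the ideal generated by shorter elements $R'\in\mathcal R$ with $d(|R'|)\le1$. These satisfy $R'(B)=0$ by hypothesis. So $E_j$ commutes with $L_\lambda x_\gamma$. Since $\lambda+\gamma=\alpha_i+\beta_i$, equation (4) turns this into
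$$\mathrm{ad}_j(x_\gamma)=0\qquad(j\in X).$$

Let $V'$ be the span of the elements $\ell_{j_m}\cdots\ell_{j_1}(x_\gamma)$, with $m\geq0$ and all $j_a\in X$. By (3), $V'$ is stable under $\mathrm{ad}_j$ for $j\in X$.

For black $j$, the element $r_j(x_\gamma)$ lies in $U_X^+$ and has $d$-degree $1$, so it is zero. Thus a word $v$ with $\langle x_\gamma,v\rangle\ne0$ has the form $j_1\cdots j_m\,\tau i$. It follows that $E_{\tau i}\in V'$, and hence $Y_i\in V'$ by (A1). But every degree occurring in $V'$ is at most $\gamma<\beta_i$. This is a contradiction.

Therefore $x$ is a scalar multiple of $L_\lambda$. Applying $\varepsilon$ identifies the scalar as $\omega(R)$. ∎

*Proof of Theorem A.* Assume (a). Proposition 3 and induction on the length give $\mathrm{ev}\,W(R)=0$ for all $R\in\mathcal R$. Lemma 1 then gives (b) and (c).

Applying $\varepsilon$ shows that (b) implies (a). Lemma 1(i) shows that (c) implies (d).

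Finally, suppose that (a) fails. Choose a shortest $R\in\mathcal R$ with $\omega(R)\neq0$, and let $\lambda$ be its degree. Then $d(\lambda)>0$, since otherwise $\mathrm{ev}\,W(R)=R(F)=0$. Proposition 3 gives $L_\lambda\in\mathcal B$, while $L_\lambda\notin\Gamma$ by (A2). So (d) fails. ∎

## 4. Serre elements

Fix $i\ne j$, and put $t=q_{ii}$ and $u=q_{ij}$. Write
$$(m)=1+t+\dots+t^{m-1},\qquad (a;t)_m=\prod_{k=0}^{m-1}(1-at^k).$$
Define elements of $T$ by $S_0=j$ and $S_{m+1}=S_m\,i-ut^m\,i\,S_m$. We use the $t$-binomial theorem
$$\sum_a(-c)^at^{\binom a2}\binom ma_t=(c;t)_m.\tag{11}$$
It gives
$$S_m=\sum_{a=0}^m(-u)^at^{\binom a2}\binom ma_t\; i^a\,j\,i^{m-a}.$$

Assume that $u^2t^{n-1}=1$ for some $n\ge1$, and take $n$ minimal. The *Serre element* is $S_{ij}=S_n$. If $n\ge2$, then $u^2\ne1$ and $t\ne1$.

Put $v_k=ut^k$, so that $v_kv_{n-1-k}=1$. Define
$$P_{ij}(x,y,z)=\kappa\prod_{0\le k<(n-1)/2}\Bigl(x^2+y^2-(v_k+v_k^{-1})xy-\frac{(v_k-v_k^{-1})^2}{1-t}\,z\Bigr),\tag{12}$$
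where $\kappa=y-v_{(n-1)/2}\,x$ for odd $n$, and $\kappa=1$ for even $n$. Put
$$P_{ij}^\flat=\frac{P_{ij}(x,y,z)-P_{ij}(x,y,0)}{z}.$$

For white $i$, put $Z_i=C(i\,\tau i)=L_i\,r_{\tau i}(Y_i)K_{\tau i}$.

Suppose that $\tau i=i$. Then $Z_i=\zeta K_iL_i$ with $\zeta\in U_X^+$, and $K_iL_i$ is central. So $Z_i$ commutes with every white $b_k$. We let $x,y,z$ act on $\mathcal A$ as the commuting operators
$$x(a)=b_ia,\qquad y(a)=ab_i,\qquad z(a)=Z_ia.$$
If moreover $j$ is black and $n\geq 2$, put
$$Z^+=r_j(\zeta)K_jK_iL_i,\qquad Z^-=L_j\ell_j(\zeta)K_iL_i,\qquad D_{ij}=\frac{u^2Z^++Z^-}{1-u^2}.$$

**Theorem B.** *The following identities hold in $\mathcal A$.*

*(I) If $\tau i=i$ and $j$ is white, then*
$$W(S_{ij})=P_{ij}(x,y,z)\,b_j.$$

*(II) If $\tau i=i$, $j$ is black and $n\ge2$, then*
$$W(S_{ij})=P_{ij}(x,y,z)\,b_j-P_{ij}^\flat(x,y,z)\,D_{ij}.$$

*(III) If $\tau i=j$, then*
$$W(S_{ij})=S_{ij}(b)+(n)\Bigl((t;t)_{n-1}Z_j-u\,(u^2;t)_{n-1}Z_i\Bigr)b_i^{\,n-1}.$$

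*In all other cases, $W(S_{ij})=S_{ij}(b)$.*

*In case (II), $\omega(S_{ij})=0$ unless $n=2$ and $\beta_i=\alpha_i+\alpha_j$. In that case $\omega(S_{ij})$ equals $1+u^2$ times a nonzero scalar.*

*Proof.* Outside (I)–(III), only the partition into singletons contributes to (6).

**Case (III).** A nonzero term has at most one larger block, with subword $ij$ or $ji$. By (5),
$$b_iZ_i=(u/t)Z_ib_i,\qquad b_iZ_j=(t/u)Z_jb_i.$$
Summing over the position of the letter $i$ in the block gives
$$W(i^aji^c)=b_i^ab_jb_i^c+\bigl((u/t)^{a-1}(a)Z_i+(t/u)^a(c)Z_j\bigr)b_i^{a+c-1}.$$
Now use
$$(a)\binom na_t=(n)\binom{n-1}{a-1}_t,\qquad (n-a)\binom na_t=(n)\binom{n-1}a_t.$$
By (11), the total coefficients of $Z_i$ and $Z_j$ are $-u(n)(u^2;t)_{n-1}$ and $(n)(t;t)_{n-1}$.

**A recursion.** From now on, let $\tau i=i$ and $Z=Z_i$. Define polynomials by $H_0=1$, $H_{0,c}=H_c(y,z)$ and
$$H_{m+1}(x,z)=xH_m(x,z)+(m)zH_{m-1}(x,z),$$
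$$H_{a+1,c}=xH_{a,c}+z\bigl((a)H_{a-1,c}+ut^a(c)H_{a,c-1}\bigr).$$
Up to rescaling, these are the $q$-Hermite polynomials used in [CKY].

Put $W_{a,c}=W(i^aji^c)$. Sorting (6) by the block of the first letter gives $W(i^m)=H_m(b_i,Z)$, $W_{0,c}=b_jH_c(b_i,Z)$, and
$$\begin{aligned}W_{a+1,c}={}&b_iW_{a,c}+Z\bigl((a)W_{a-1,c}+ut^a(c)W_{a,c-1}\bigr)\\&+(ut)^a(c)\,C(iji)\,H_{a+c-1}(b_i,Z).\end{aligned}\tag{13}$$

**The product formula.** Define $\Lambda(i^aji^c)=H_{a,c}$ and extend linearly. We claim that
$$\Lambda(S_n)=P_{ij}.\tag{14}$$
This is clear for $n=1$. For $n\ge2$, it is an identity over
$$\mathbb Z[t^{\pm1},(1-t)^{-1},u]/(u^2-t^{1-n}).$$
This ring embeds in a product of fields of characteristic zero in which $t$ is transcendental. We may therefore work in such a field.

The recursion for $H_{a,c}$ says that $\Lambda(if)=x\Lambda(f)+z\Lambda(\ell_if)$. Induction from the definition of $S_m$ gives
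$$\ell_iS_m=0,\qquad j\,i^m=\sum_a\binom ma_tu^a\,i^aS_{m-a}.$$
The first identity implies $\Lambda(i^aS_m)=H_a(x,z)\Lambda(S_m)$. Put $\mathcal G_x(s)=\sum_mH_m(x,z)s^m/(m)!$. The second identity then gives
$$\sum_m\Lambda(S_m)\frac{s^m}{(m)!}=\frac{\mathcal G_y(s)}{\mathcal G_x(us)}.\tag{15}$$

Write $(1-t)x=A+A'$ and $(t-1)z=AA'$. The recursion for $H_m$ reads
$$\mathcal G_x(ts)=(1-As)(1-A's)\,\mathcal G_x(s).$$
Hence $\mathcal G_x(s)=e_t(As)e_t(A's)$, where $e_t(s)=\sum_m s^m/(t;t)_m$ satisfies $e_t(ts)=(1-s)e_t(s)$.

For $0\le k\le n-1$, substitute $(1-t)y=v_kA+v_{n-1-k}A'$. Since $v_kv_{n-1-k}=1$, we get $\mathcal G_y(s)=e_t(v_kAs)e_t(v_{n-1-k}A's)$. So (15) becomes
$$(uAs;t)_k\,(uA's;t)_{n-1-k},$$
a polynomial of degree $n-1$ in $s$.

Thus $\Lambda(S_n)$ vanishes at these $n$ distinct values of $y$. It is monic of degree $n$ in $y$. Multiplying the linear factors for $k$ and $n-1-k$ gives (12), and proves (14).

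**Case (I).** Here $C(iji)=0$, and $Z$ commutes with $b_j$. So (13) gives $W_{a,c}=H_{a,c}\,b_j$. Apply (14).

**Case (II).** For $k\in X$, apply $r_i$ to $\mathrm{ad}_k(Y_i)=0$ and use (4). This gives $E_k\zeta=\zeta E_k$, so $\zeta$ is central in $U_X^+$. Equation (4) also gives $\chi(\alpha_j,|\zeta|)=u^{-2}$. Using (5) and the definitions, we obtain
$$Z^\pm b_i=u^{\mp1}b_iZ^\pm,\qquad Z^\pm Z=u^{\mp2}ZZ^\pm,$$
$$b_jZ=Zb_j+Z^+-Z^-,\qquad C(iji)=uZ^+.$$

The idea is to correct $b_j$ so that it commutes with $Z$. This requires division by $Z$, so we work in the $\Bbbk[x,y,z]$-module
$$M=\Bbbk[x,y,z]\,e\oplus\Bbbk[x,z]\,e_+\oplus\Bbbk[x,z]\,e_-,\qquad ye_\pm=u^{\mp1}xe_\pm.$$
It embeds in $M[z^{-1}]$. It maps to $\mathcal A$ by
$$e\mapsto b_j,\qquad e_+\mapsto\frac{u^2Z^+}{1-u^2},\qquad e_-\mapsto\frac{Z^-}{1-u^2}.$$
Right multiplication by $Z$ lifts to the module endomorphism $z'$ given by
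$$z'e_\pm=u^{\mp2}ze_\pm,\qquad z'e=ze+(u^{-2}-1)e_++(u^2-1)e_-.$$

Put $e'=e-z^{-1}(e_++e_-)$. Then $z'e'=ze'$. Define
$$m_{a,c}=H_{a,c}\,e'+z^{-1}H_{a+c}(x,z)\bigl(u^{-c}e_++u^ce_-\bigr).$$
Since $H_c(u^{\mp1}x,u^{\mp2}z)=u^{\mp c}H_c(x,z)$, we have $m_{0,c}=H_c(y,z')e$. This element lies in $M$ and maps to $W_{0,c}$. Next,
$$\begin{aligned}m_{a+1,c}={}&xm_{a,c}+z\bigl((a)m_{a-1,c}+ut^a(c)m_{a,c-1}\bigr)\\&+(1-u^2)u^{-c}t^a(c)H_{a+c-1}(x,z)\,e_+.\end{aligned}\tag{16}$$
For the coefficient of $e'$, this is the recursion for $H_{a,c}$. For the coefficients of $e_\pm$, it is the recursion for $H_{a+c+1}$, because $(a)+t^a(c)=(a+c)$.

The last term of (16) maps to the last term of (13). By induction, $m_{a,c}$ lies in $M$ and maps to $W_{a,c}$.

Now sum the $m_{a,n-a}$ with the coefficients of $S_n$. By (11), the displayed $e_+$ and $e_-$ terms acquire the factors $u^{-n}(u^2;t)_n$ and $u^n(1;t)_n$. Both are zero. By (14), the sum is $P_{ij}e'$.

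The polynomial $P_{ij}(x,y,0)=\prod_{k=0}^{n-1}(y-v_kx)$ kills $e_\pm$, since $v_0=u$ and $v_{n-1}=u^{-1}$. Hence
$$P_{ij}e'=P_{ij}e-P_{ij}^\flat(e_++e_-).$$
This proves (II).

It remains to compute $\omega(S_{ij})$. Since $u^2\ne1$, equation (4) gives $s_i=0$ and $|\zeta|\ne0$. So $\varepsilon$ kills $B_i$, $B_j$ and $Z$, and
$$\omega(S_{ij})=-P^\flat_{ij}(0,0,0)\,\varepsilon(D_{ij}).$$
The constant $P^\flat_{ij}(0,0,0)$ is $0$ for $n>2$, and $1-u^2$ for $n=2$. Also $\varepsilon(D_{ij})=0$ unless $|\zeta|=\alpha_j$. In that case $\zeta=cE_j$, with $c\neq0$ because $Y_i\neq0$. For $n=2$ we then get $\omega(S_{ij})=-c(1+u^2)$. ∎

Products of the shape (12) are familiar from the higher relations of the $q$-Onsager algebra [BV]. For ordinary quantum groups, (III) is due to Balagović–Kolb [BK].

## 5. ıQuantum covering groups

We use the setting of [CHW, Ch]. Let $(I,\cdot)$ be a bar-consistent super Cartan datum, with parity $p$ and Cartan matrix $(a_{ij})$. Thus $p(i)\equiv i\cdot i/2\pmod 2$, and $a_{ij}$ is even for odd $i$. It follows that every $i\cdot j$ is even. Fix a regular root datum with coweight lattice $\mathbb Y$.

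The covering group $\mathbf U$ is defined over $\mathbb K(q)[\pi]/(\pi^2-1)$, where $\mathbb K$ has characteristic zero. We write its generators as $\mathsf E_i,\mathsf F_i,\mathsf K_\mu,J_\mu$. Put $q_i=q^{i\cdot i/2}$ and $\pi_i=\pi^{p(i)}$. Let $\tilde{\mathsf K}_i,\tilde J_i$ be $\mathsf K_\mu,J_\mu$ for $\mu=(i\cdot i/2)\,i$. The $\tilde J_i$ are central, and
$$\mathsf E_i\mathsf F_j-\pi^{p(i)p(j)}\mathsf F_j\mathsf E_i=\delta_{ij}\frac{\tilde J_i\tilde{\mathsf K}_i-\tilde{\mathsf K}_i^{-1}}{\pi_iq_i-q_i^{-1}}.$$
The base ring is a product of two fields. So in proofs we may take $\pi=\pm1$ and $\Bbbk=\mathbb K(q)$.

Adjoin an involution $\varrho$ with $\varrho a\varrho=\pi^{p(a)}a$. Put
$$E_i=(q_i^{-1}-\pi_iq_i)\varrho^{p(i)}\mathsf E_i,\qquad F_i=\mathsf F_i,$$
$$K_i=\varrho^{p(i)}\tilde J_i\tilde{\mathsf K}_i,\qquad L_i=\varrho^{p(i)}\tilde{\mathsf K}_i^{-1}.$$
These satisfy the commutation relations of Section 2, with $q_{ij}=\pi^{p(i)p(j)}q^{i\cdot j}$. In the notation of Section 4,
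$$n=1-a_{ij},\qquad t=\pi_iq_i^2,\qquad u=\pi_i^{p(j)}q_i^{a_{ij}}.\tag{17}$$
The element $S_{ij}$ is exactly the $(q,\pi)$-Serre polynomial called $F_{ij}$ in [Ch].

Let $X\subset I$ be of finite type, with longest Weyl group element $w_X$. It may contain odd nodes. Let $\tau$ be a diagram involution of the root datum with $\tau X=X$ and $w_X\alpha_j=-\alpha_{\tau j}$ for $j\in X$. Put
$$\theta=-w_X\tau,\qquad \beta_i=w_X\alpha_{\tau i}\quad(i\notin X),\qquad \mathbb Y^\imath=\{\mu\in\mathbb Y:\theta\mu=\mu\}.$$

**Lemma 4.** *The $S_{ij}$ generate $\mathcal I$, so $\mathbf U\oplus\varrho\mathbf U$ is the algebra $U$ of Section 2. For white $i$, the degree $\beta_i$ part of $V_{\tau i}$ is one-dimensional, and it is killed by all $\mathrm{ad}_j$ with $j\in X$.*

*Proof.* First consider the bicharacter $v^{i\cdot j}$, with $v$ an indeterminate. The Serre elements generate $\mathcal I$ by the quantum Gabber–Kac theorem [Lu, 33.1.5]. The space $V_{\tau i}$ is the finite-dimensional simple module of the Levi factor with lowest weight $\alpha_{\tau i}$ (see [Ko, §§3–4]). Its highest weight is $\beta_i$.

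We transfer these facts by a twist, as in [CFLW]. Extend scalars and put $v=\sqrt\pi\,q$. The signs
$$q_{ij}v^{-i\cdot j}=\pi^{p(i)p(j)+i\cdot j/2}$$
are symmetric in $i,j$ and equal $1$ for $i=j$. So they have the form $\sigma(\alpha_i,\alpha_j)/\sigma(\alpha_j,\alpha_i)$ for some bicharacter $\sigma$.

Give $T$ the product $a*b=\sigma(|a|,|b|)ab$. On each homogeneous component, the operators $r_k,\mathrm{ad}_k$ for $(*,\chi)$ are nonzero multiples of those for the original product and $v^{i\cdot j}$. The same holds for the Serre elements. Both assertions therefore transfer, and they descend to $\Bbbk$. ∎

For each white $i$, choose a generator $Y_i$ of this line. Reflections preserve parity, so $p(\beta_i)=p(i)$, and hence $L_iY_i\in\mathbf U$. When $\beta_i=\alpha_{\tau i}$, write
$$L_iY_i=\varsigma_i\,\mathsf E_{\tau i}\tilde{\mathsf K}_i^{-1}.$$
Choose scalars $s_i$, with $s_i=0$ unless $i$ is even, white and $\beta_i=\alpha_i$.

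Let $\Gamma_0$ be the group generated by the $\tilde J_i$ and the $\mathsf K_\mu$ with $\mu\in\mathbb Y^\imath$. Let $\mathbf N$ be generated by $\Gamma_0$ and the $\mathsf E_j$ with $j\in X$. The *ıquantum covering group* $\mathbf U^\imath\subset\mathbf U$ is generated by $\mathbf N$ and the $B_i$. For $X=\emptyset$ and $s=0$, these are the generators in [Ch]. The powers of $\varrho$ cancel in $Z_i$ and $D_{ij}$, so these elements lie in $\mathbf N$.

**Theorem C.** *Consider the following conditions.*

- *(i) There is no white $i=\tau i$ and black $j$ with $a_{ij}=-1$ and $\beta_i=\alpha_i+\alpha_j$.*
- *(ii) $\varsigma_{\tau i}=\pi_i\varsigma_i$ whenever $i$ is white, $\beta_i=\alpha_{\tau i}$ and $a_{i,\tau i}=0$.*
- *(iii) $s_j\,P_{ij}(s_i,s_i,\varepsilon(Z_i))=0$ for all distinct white $i,j$ with $\tau i=i$.*

*They hold if and only if $\mathbf U^\imath$ is presented over $\mathbf N$ by the $B_i$ $(i\in I)$ with the following relations. The $\tilde J_i$ are central, and*
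$$\mathsf K_\mu B_i=q^{-\langle\mu,\alpha_i\rangle}B_i\mathsf K_\mu\qquad(\mu\in\mathbb Y^\imath),$$
$$\mathsf E_jB_i-\pi^{p(i)p(j)}B_i\mathsf E_j=\delta_{ij}\frac{\tilde J_j\tilde{\mathsf K}_j-\tilde{\mathsf K}_j^{-1}}{\pi_jq_j-q_j^{-1}}\qquad(j\in X).$$
*For $i\neq j$, with $n,t,u$ as in (17),*
$$\begin{array}{ll}
P_{ij}(x,y,z)B_j=0&\text{if }\tau i=i\notin X,\ j\notin X,\\[3pt]
P_{ij}(x,y,z)B_j=P^\flat_{ij}(x,y,z)D_{ij}&\text{if }\tau i=i\notin X,\ j\in X,\ a_{ij}\ne0,\\[3pt]
S_{ij}(B)=(n)\bigl(u(u^2;t)_{n-1}Z_i-(t;t)_{n-1}Z_j\bigr)B_i^{n-1}&\text{if }\tau i=j\notin X,\\[3pt]
S_{ij}(B)=0&\text{otherwise.}
\end{array}$$
*If (i)–(iii) hold, then $\{B_v:v\in\mathcal J\}$ is a basis of $\mathbf U^\imath$ as a right $\mathbf N$-module. If one of them fails, then $\mathbf U^\imath\cap\mathbf U^0$ is strictly larger than the group algebra of $\Gamma_0$.*

*Proof.* Put $\Gamma=\Gamma_0\times\langle\varrho\rangle$. Lemma 4 gives (A1).

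The involution $\theta$ fixes $\alpha_j$ for $j\in X$. For white $i$, it fixes $\beta_i-\alpha_i$, and hence $\alpha_{\tau i}-\alpha_i$. By regularity, $K_\mu L_\lambda\in\Gamma$ if and only if $\theta$ fixes $\mu-\lambda$. Since $d\circ\theta=-d$, this gives (A2).

For $\mu\in\mathbb Y^\imath$ we have $\langle\mu,\beta_i\rangle=-\langle\mu,\alpha_i\rangle$. Together with $p(\beta_i)=p(i)$ and the restriction on $s_i$, this gives (A3).

Apply Theorem A with $\mathcal R=\{S_{ij}\}$. Theorem B gives the displayed relations. It also gives the obstructions:

- In case (I), the equation $\omega(S_{ij})=0$ is (iii).
- In case (II), the equation $\omega(S_{ij})=0$ is (i), because $1+u^2\ne0$.
- In case (III), $s_i=s_j=0$, so $\omega(S_{ij})=0$ for $n\geq2$. For $n=1$ it equals $\varepsilon(Z_j)-\pi_i\varepsilon(Z_i)$. Both terms vanish unless $\beta_i=\alpha_j$. In that case $\varepsilon(Z_i)=\varsigma_i/(q_i^{-1}-\pi_iq_i)$, and similarly for $j$. This gives (ii).
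- In the other cases, $\omega(S_{ij})=(u;t)_ns_i^ns_j=0$, since $s_i=0$ or $s_j=0$.

Finally, $\mathcal N=\mathbf N\oplus\varrho\mathbf N$ and $\mathcal B=\mathbf U^\imath\oplus\varrho\mathbf U^\imath$. The displayed relations do not involve $\varrho$, and they are homogeneous for parity. Adjoining $\varrho$ to the algebra they define therefore gives $\mathcal A/(W(S_{ij}))$. So each assertion for $\mathbf U^\imath$ is equivalent to the corresponding assertion for $\mathcal B$. ∎

**Remarks.**

1. Condition (i) is the generalized Satake condition of Regelskis–Vlaar [RV]. Condition (iii) holds automatically when $s=0$. No bar-invariance of the parameters is needed.

2. In [Ch], the condition $\varsigma_{\tau i}=\varsigma_i$ is imposed when $a_{i,\tau i}=0$. For odd $i$ it must be replaced by (ii). Indeed, for $X=\emptyset$ and $j=\tau i$, the coefficient of $\tilde{\mathsf K}_i^{-1}\tilde{\mathsf K}_j^{-1}$ in $B_iB_j-\pi B_jB_i$ is $(\pi\varsigma_j-\varsigma_i)/(\pi q_i-q_i^{-1})$.

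3. With $\pi=1$, and without $J$ and $\varrho$, the proof applies to every symmetrizable Kac–Moody algebra. It gives the white–black relation of [KY2] in terms of the single product (12).

## 6. Basic Lie superalgebras

Let $\mathfrak g$ be a basic Lie superalgebra with any simple system. Adjoin the parity element $\varrho$ to Yamane's quantum supergroup [Ya], with torus indexed by $Q$. After rescaling the $E_i$ as in Section 5, this is the algebra $U$ for
$$q_{ij}=(-1)^{p(i)p(j)}q^{(\alpha_i,\alpha_j)},\qquad K_i=\varrho^{p(i)}\mathsf K_{\alpha_i},\qquad L_i=\varrho^{p(i)}\mathsf K_{-\alpha_i}.$$

Let $X,\tau,Y_i$ satisfy (A1), and take $s=0$. Assume that
$$\theta\alpha_j=\alpha_j\quad(j\in X),\qquad\theta\alpha_i=-\beta_i\quad(i\notin X)$$
defines an involution of $Q$ that preserves the form and the parity. Let $\Gamma$ be generated by $\varrho$ and the $\mathsf K_\mu$ with $\theta\mu=\mu$. Then (A2) and (A3) follow exactly as in the proof of Theorem C.

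This setting includes the super Satake diagrams of [SW], with $\theta=-w_X\tau$. It also permits isotropic black nodes, which occur in [AMS]. By Theorem A, whenever the PBW basis exists, formula (6) gives the correction to every relation, in every basic type. We write out two families.

### Types A and B with $\tau=\mathrm{id}$

Let $\mathfrak g=\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2m+1|2n)$. By [Ya, Theorem 10.5.1], the ideal $\mathcal I$ is generated by:

- the $S_{ij}$ with $i$ non-isotropic or $(\alpha_i,\alpha_j)=0$;
- the squares $jj$ for isotropic $j$;
- the braided commutators $[[[i,j],k],j]$, for isotropic $j$ with two neighbours $i,k$.

In the last case, put $u=q_{ij}$, $\epsilon=q_{ik}$ and $\delta=q_{ij}q_{jk}$. Both $\epsilon$ and $\delta$ are signs. Modulo $jj$ and $S_{ik}$, the commutator equals
$$R_j=ijkj+\delta\epsilon\,kjij+\delta\,jijk+\epsilon\,jkji-(u+u^{-1})\,jikj.$$

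**Corollary D.** *Let $\tau=\mathrm{id}$. The conditions of Theorem A hold if and only if there is no white node $j$ of either of the following kinds:*

- *$j$ is isotropic, and $\beta_j$ equals $\alpha_j$ or $\alpha_{j-1}+\alpha_j+\alpha_{j+1}$;*
- *$j$ is non-isotropic, and $\beta_j=\alpha_j+\alpha_k$ with $a_{jk}=-1$.*

*In that case $\mathcal B$ is presented by (5), the relations $W(S_{ij})=0$ of Theorem B, and the following relations at each isotropic node $j$. If $j$ is black, they are $B_j^2=0$ and $R_j(B)=0$. If $j$ is white, they are $B_j^2+Z_j=0$ and*
$$\begin{aligned}0={}&R_j(B)+\delta u^{-1}B_iZ_jB_k+\delta\epsilon u\,B_kZ_jB_i-(u+u^{-1})C(jikj)\\&+B_i\,C(jkj)-\epsilon u^2C(jkj)B_i+\delta\epsilon\,B_k\,C(jij)-\delta u^{-2}C(jij)B_k.\end{aligned}$$
*The relations involving $R_j$ occur only when $j$ has two neighbours.*

*Proof.* In $jj$ and $R_j$, a larger block must begin and end with $j$, and $j$ must be white. For white $j$, formula (6) gives $W(jj)=b_j^2+Z_j$ and the following values.

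| $w$ | $W(w)-b_w$ |
|---|---|
| $ijkj$ | $\delta u^{-1}b_iZ_jb_k+b_iC(jkj)$ |
| $kjij$ | $u\,b_kZ_jb_i+b_kC(jij)$ |
| $jijk$ | $uZ_jb_ib_k+C(jij)b_k$ |
| $jkji$ | $\delta u^{-1}Z_jb_kb_i+C(jkj)b_i$ |
| $jikj$ | $\delta Z_jb_ib_k+\delta u^{-1}C(jij)b_k+\epsilon u\,C(jkj)b_i+C(jikj)$ |

Add these with the coefficients of $R_j$, and use the relation $b_kb_i=\epsilon b_ib_k$. This gives the displayed relation.

The obstructions are
$$\omega(jj)=\langle Y_j,j\rangle,\qquad \omega(R_j)=-(u+u^{-1})\langle Y_j,ikj\rangle.$$
The first is nonzero exactly when $\beta_j=\alpha_j$. The second is nonzero exactly when $\beta_j=\alpha_i+\alpha_j+\alpha_k$, because $r_j(Y_j)$ is then a nonzero multiple of $E_iE_k$. The obstructions for the $S_{ij}$ are given by Theorem B. ∎

### Type AIII with black nodes of any parity

Let $\mathfrak g=\mathfrak{gl}(m|n)$ and $N=m+n$. Take $X=\{r+1,\dots,N-r-1\}$, with $r\geq1$ and $|X|\ge2$, and put $\tau i=N-i$ for white $i$.

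Let $\theta$ exchange the standard weights $\epsilon_a$ and $\epsilon_{N+1-a}$ for $a\le r$, and fix the others. Exchanged weights must have equal parity. The parities of the black nodes are arbitrary. The spaces $V_r$ and $V_{N-r}$ are the vector representation of the Levi factor and its dual, and we take their highest weight vectors in (A1).

The only generators of $\mathcal I$ that contain both a white $i$ and $\tau i$ are the commutators $S_{i,\tau i}$. Put $u_i=(-1)^{p(i)}$. By Theorems A and B, the PBW basis exists if and only if
$$\varepsilon(Z_{\tau i})=u_i\,\varepsilon(Z_i)\qquad(i<r).$$
The presentation then consists of (5), the relations
$$B_{\tau i}B_i-u_iB_iB_{\tau i}=u_iZ_i-Z_{\tau i}\qquad(i\le r),$$
and all of Yamane's other relations, undeformed.
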